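\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\uc}{\mathsf{uc}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\def\inline#1:{\par\vskip 7pt\noindent{\bf #1:}\hskip 10pt}

\title{The Optimal Wireless Expansion of Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attali, Parter, Peleg and Solomon asked how small the wireless expansion $\beta_w$ of an $(\alpha,\beta)$-expander with maximum degree $\Delta$ can be, and estimated the loss $\beta/\beta_w$ up to constant factors. We determine the worst-case loss up to an \emph{additive} constant. For all $0<\beta<\Delta-2$ it is
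$$\ln\min\Big\{\Delta,\ \frac{\Delta}{\beta}\ln\frac{2\Delta}{\beta}\Big\}+O(1).$$
More precisely, the loss never exceeds $\min\{H_\Delta,\Lambda(\Delta/\beta)\}$, where $H_\Delta$ is the harmonic number and $\Lambda$ is given by a minimax problem in one parameter. This bound is attained up to a factor $1-O(1/\ln\Delta)$ for every $\beta$, and up to an additive $o(1)$ if and only if $\beta/\ln\Delta\to\infty$.

In particular, the loss is $\ln\Delta+O(1)$ for every $\beta\le1$. Hence the bound $O(\log(2\Delta\beta))$ previously stated for this range fails in general graphs. It does hold for one-sided bipartite expanders, where we show that the worst-case loss is $\ln(\Delta\beta)+O(1)$. We also obtain bounds for spokesman election that are tight up to additive constants, and determine a hypergraph function of Brian and Larson up to a linear term.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

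In a radio network, a listening vertex hears a message only when exactly one of its neighbors transmits. An informed set with many neighbors may therefore be unable to reach most of them in one round. Attali, Parter, Peleg and Solomon \cite{APPS} measured this effect by comparing the following two notions.

\inline Expanders: An $n$-vertex graph is an \emph{$(\alpha,\beta)$-expander} if each set $S$ of at most $\alpha n$ vertices has at least $\beta|S|$ neighbors outside $S$.

\inline Wireless expanders: Given a nonempty set $S$, choose $T\subseteq S$ to maximize the number of vertices outside $S$ with exactly one neighbor in $T$. This number, divided by $|S|$, is the \emph{wireless expansion} of $S$. The graph is an \emph{$(\alpha,\beta_w)$-wireless expander} if each nonempty set of at most $\alpha n$ vertices has wireless expansion at least $\beta_w$.

\medskip
We call the ratio of $\beta$ to the wireless expansion the \emph{loss}. The main theorem of \cite{APPS} states that for maximum degree $\Delta$ and $\beta\ge1/\Delta$, the loss is
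\begin{equation}\label{eq:old}
O\big(\log(2\min\{\Delta/\beta,\ \Delta\beta\})\big),
\end{equation}
and the same paper constructs expanders whose loss has this order. Its appendix gives the explicit upper bounds $9\log_2(2\Delta/\beta)$ for $\beta\ge1$, and $(\log_2\Delta)/0.20087\approx7.2\ln\Delta$.\footnote{Some later statements in that appendix have $2.0087$ in place of $0.20087$. This is evidently a misprint, and Lemma \ref{lem:core} below excludes the larger constant.}

Selecting a good $T$ is the \emph{spokesman election} problem of Chlamtac and Weinstein \cite{CW}, also studied as \emph{unique coverage} \cite{DFHS}. The best degree bounds that we know of in this line of work are due to Cervenjak, Gan, Umboh and Wirth \cite{CGUW}, and imply a loss of at most $(2+o(1))\ln\Delta$. In the other direction, a recent construction \cite{FM} for a problem of Brian and Larson \cite{BL} has the sharp leading constant for that problem, in which no expansion is prescribed. Our aim is to find the worst-case loss itself, as a function of both $\Delta$ and $\beta$.

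\subsection{Our Contribution}

Write $H_k=1+1/2+\dots+1/k$. For $x\ge1$, define $\Lambda(x)$ by
\begin{equation}\label{eq:Lambda}
\frac1{\Lambda(x)}~=~\inf_D\ \max_{0\le p\le1}\ \Ex\big[Dp(1-p)^{D-1}\big],
\end{equation}
where $D$ ranges over the random variables with positive integer values and mean at most $x$. In words, an adversary fixes the degree distribution of the receivers, and the senders respond with the best common transmission probability. We show that
$$\Lambda(x)=\ln x+\ln\ln x+\kappa+o(1)\qquad(x\to\infty)$$
for a constant $\kappa$ between Euler's constant $\gamma=0.577\ldots$ and $e-2=0.718\ldots$. Put
$$L(\Delta,\beta)=\min\{H_\Delta,\ \Lambda(\Delta/\beta)\}.$$

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}[Positive Result]\label{thm:pos}
Let $0<\beta\le\Delta$. Every $(\alpha,\beta)$-expander with maximum degree at most $\Delta$ is an $(\alpha,\beta_w)$-wireless expander with $\beta_w=\beta/L(\Delta,\beta)$.
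\end{theorem}
\end{mdframed}

Our main contribution is a construction that matches this bound. For an integer $\Delta\ge3$ and $0<\beta<\Delta-2$, let the \emph{worst-case loss} $\rho(\Delta,\beta)$ be the supremum of all $r$ with the following property. For some $\alpha>0$ and arbitrarily large $n$, there is an $n$-vertex $(\alpha,\beta)$-expander with maximum degree at most $\Delta$ in which some set of at most $\alpha n$ vertices has loss at least $r$. (There are no arbitrarily large expanders with $\beta>\Delta-2$, since a connected set of $k$ vertices has at most $(\Delta-2)k+2$ outside neighbors.)

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}[Negative Result]\label{thm:neg}
There is an absolute constant $C$ such that for all $\Delta\ge3$ and $0<\beta<\Delta-2$,
$$L(\Delta,\beta)-C\min\Big\{1,\sqrt{\frac{\ln\Delta}{\beta}}\Big\}~\le~\rho(\Delta,\beta)~\le~L(\Delta,\beta).$$
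Consequently, uniformly in $\beta$, we have $\rho(\Delta,\beta)=(1-O(1/\ln\Delta))\,L(\Delta,\beta)$ and
$$\rho(\Delta,\beta)=\ln\min\Big\{\Delta,\ \frac\Delta\beta\ln\frac{2\Delta}\beta\Big\}+O(1).$$
\end{theorem}
\end{mdframed}

The examples can be taken to be $\Delta$-regular. Their bad sets have size independent of $n$, so asking for wireless expansion only up to a smaller $\alpha$ does not help. For very good expanders the bound has a closed form: the optimal guarantee on $\beta_w$ is asymptotic to $2\beta-\Delta$ when $\beta\ge3\Delta/4$, and to $\Delta^2/(8(\Delta-\beta))$ when $5\Delta/8\le\beta\le3\Delta/4$.

One may ask whether the additive error in Theorem \ref{thm:neg} is needed. We determine when it vanishes.

\begin{theorem}\label{thm:threshold}
Let $\Delta\to\infty$ and $0<\beta=\beta(\Delta)<\Delta-2$. Then $L(\Delta,\beta)-\rho(\Delta,\beta)\to0$ if and only if $\beta/\ln\Delta\to\infty$.
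\end{theorem}

For $\beta=O(\ln\Delta)$ the difference thus stays between two positive constants. We do not determine its value there.

\inline Expansion below one: By Theorem \ref{thm:neg}, $\rho(\Delta,\beta)=\ln\Delta+O(1)$ for all $\beta\le1$. This contradicts (\ref{eq:old}) when $1\le\Delta\beta\le\Delta^{o(1)}$. For instance, at $\beta=1/\Delta$ the bound (\ref{eq:old}) is a constant. The gap is in the proof of \cite[Lemma 4.3]{APPS}, which uses that a subset $S'\subseteq S$ has $\beta|S'|$ neighbors outside $S$. Expansion only supplies neighbors outside $S'$, and they may all lie in $S$. The step is valid when $S$ is independent, and in particular for bipartite expanders, where only subsets of the left side are considered. In that setting we again find the loss up to an additive constant. We do the same for graphs of bounded arboricity, another case singled out in \cite{APPS}.

\begin{theorem}\label{thm:special}
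\begin{enumerate}
\item Let $1/\Delta\le\beta\le1$. In an $(\alpha,\beta)$ bipartite expander with maximum degree at most $\Delta$, every set containing at most an $\alpha$-fraction of the left side has loss at most $\ln(1+\Delta\beta)+5/2$. There are arbitrarily large $(1,\beta)$ bipartite expanders with maximum degree at most $\Delta$ and loss at least $\ln(\Delta\beta)-O(1)$.
\item An $(\alpha,\beta)$-expander with arboricity at most $\eta$ has loss at most $\ln\eta+4.1$, whatever its maximum degree. As a function of $\eta$, this is optimal up to an additive constant.
\end{enumerate}
\end{theorem}

\inline Techniques: The positive results refine known arguments. Sampling the senders at all scales is the decay idea of \cite{BGI}, used also in \cite{APPS}. Our weighting of the scales is a continuous form of the averaging in \cite{BL}. We also use greedy deletion of senders, as in \cite{CGUW}.

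The negative result starts from the random graphs of \cite{ABLP,GHK}, whose receivers have degrees at all scales. As in \cite{FM}, the number of receivers of degree $d$ is roughly proportional to $1/d$. Two obstacles arise when only an additive constant may be lost. First, for small $\beta$ the degree bound leaves so few receivers per sender that a plain union bound over the sets $T$ loses a constant factor. We create slack at each scale, in amounts whose total is bounded, and count the sets $T$ by weight. Second, reducing the expansion to $\beta$ by duplicating all senders equally, as in \cite{APPS}, raises the degrees and costs an additive $\ln\ln\Delta$ when $\beta$ is constant. We give the senders unequal weights, so that most duplicates have small degree.

\subsection{Organization}
Section \ref{sec:prel} fixes notation, and Section \ref{sec:profiles} describes the function $\Lambda$. The four theorems are proved in Section \ref{sec:bounds}, with the consequences for spokesman election in Section \ref{sec:spokes}. Section \ref{sec:BL} treats the problem of Brian and Larson. The analytic properties of $\Lambda$ are verified in the appendix.

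\section{Preliminaries}\label{sec:prel}

\subsection{Graph Notation}
We write $\Gamma(S)$ for the set of vertices with a neighbor in $S$, and $\Gamma^-(S)=\Gamma(S)\setminus S$. In a bipartite graph $B=(S,N,E)$ we call $S$ the left side and $N$ the right side. Isolated right vertices are always discarded. For $T\subseteq S$, let $\Gamma^1(T)$ be the set of right vertices with exactly one neighbor in $T$. The \emph{unique coverage} of $B$ is
$$\uc(B)=\max_{T\subseteq S}|\Gamma^1(T)|.$$
Taking $|T|=1$ shows that all left degrees are at most $\uc(B)$. We call $B$ an \emph{$(\alpha,\beta)$ bipartite expander} if $|\Gamma(T)|\ge\beta|T|$ for all $T\subseteq S$ with $|T|\le\alpha|S|$. When $\alpha=1$ we say that $B$ is \emph{$\beta$-expanding}.

The \emph{arboricity} $\eta$ of a graph is the least number of forests covering its edges. It is at most the maximum degree, and any $k$ vertices span at most $\eta k$ edges.

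\begin{observation}\label{obs}
Unique coverage is additive over disjoint unions. It does not increase when a vertex is deleted or a left vertex is duplicated.
\end{observation}
For duplication, note that a vertex with exactly one neighbor in a set of copies has exactly one neighbor in the set of their originals.

\subsection{Two Standard Tools}
We use the Chernoff bound in the following form. If $X$ is a sum of independent random variables with values in $[0,1]$, and $\Ex X\le m<z$, then
\begin{equation}\label{eq:chernoff}
\Prob(X\ge z)\le\exp\big(-(z-m)^2/(2z)\big).
\end{equation}
We also use the expansion of small sets in random regular graphs.

\begin{fact}[{\cite[Theorem 4.16]{HLW}}]\label{fact:host}
For each integer $d\ge3$ and each $0<b<d-2$ there is an $\alpha>0$ for which arbitrarily large $d$-regular $(\alpha,b)$-expanders exist.
\end{fact}

\section{Degree Profiles and the Function $\Lambda$}\label{sec:profiles}

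A \emph{profile} is a function $F(p)=\sum_{d\ge1}a_d(1-p)^{d-1}$ on $[0,1]$, with nonnegative summable coefficients, such that $pF(p)\le1$ for all $p$. Every profile is nonincreasing. Its \emph{value} and \emph{cost} are
$$\val(F)=\int_0^1F(p)\,dp=\sum_d\frac{a_d}d,\qquad\cost(F)=F(0)=\sum_da_d.$$
Let $\Phi(y)$ be the supremum of the values of the profiles of cost at most $y$.

If $g$ is the maximum in (\ref{eq:Lambda}) for a given $D$, then $a_d=d\,\Prob(D=d)/g$ defines a profile of value $1/g$ and cost $\Ex D/g$. Conversely, a nonzero profile defines a distribution $\Prob(D=d)=a_d/(d\,\val(F))$ with mean $\cost(F)/\val(F)$ and with $g\le1/\val(F)$. Therefore
\begin{equation}\label{eq:Lambda2}
\Lambda(x)=\sup\{\val(F)\mid F\text{ is a profile and }\cost(F)\le x\,\val(F)\}.
\end{equation}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item $\Lambda$ is finite, nondecreasing and at least $1$, and $\Lambda(x)=\Phi(x\Lambda(x))$.
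\item For a constant $\kappa\in[\gamma,e-2]$, we have $\Phi(y)=\ln y+\kappa+o(1)$ and $\Lambda(x)=\ln x+\ln\ln x+\kappa+o(1)$ as $x,y\to\infty$. In particular, $\Lambda(x)=\ln(x\ln2x)+O(1)$ for all $x\ge1$.
\item $1/\Lambda(x)$ equals $2-x$ on $[1,4/3]$, and $x^2/(8(x-1))$ on $[4/3,8/5]$.
\item If $0\le\delta\le1/2$ and $(1-\delta)x\ge1$, then $\Lambda((1-\delta)x)\ge\Lambda(x)-O(\delta)$, uniformly in $x$.
\end{enumerate}
\end{lemma}

To realize a profile by a random graph we need room for fluctuations. We call a profile \emph{$\eps$-damped} if $pF(p)\le1-\eps p^{1/4}$ for all $p$.

\begin{lemma}\label{lem:damp}
For each profile $F_0$ and each $0<\eps\le1$, there is an $\eps$-damped profile $F$ with the same cost and with $\val(F_0)-4\eps\le\val(F)\le\val(F_0)$.
\end{lemma}
\begin{proof}
Take $F(p)=(1-\eps p^{1/4})F_0(p)$. By the binomial series, $1-\eps(1-q)^{1/4}$ is a power series in $q=1-p$ whose coefficients are nonnegative and sum to $1$. So $F$ is an $\eps$-damped profile with the same cost. Since $F_0(p)\le1/p$, the value drops by at most $\eps\int_0^1p^{-3/4}dp=4\eps$.
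\end{proof}

\section{Bounds on Wireless Expansion}\label{sec:bounds}

\subsection{Our Framework}
As in \cite{APPS}, we associate with a vertex set $S$ of a graph $G$ the bipartite graph $G_S$ formed by the edges between $S$ and $N=\Gamma^-(S)$. The loss of $S$ is then $\beta|S|/\uc(G_S)$. If $G$ is an $(\alpha,\beta)$-expander and $|S|\le\alpha n$, then $|N|\ge\beta|S|$, so the loss is at most $|N|/\uc(G_S)$. If $S$ is also independent, then $G_S$ is $\beta$-expanding. For general $S$ it need not be.

\subsection{Positive Results: Upper Bounds on the Loss}\label{sec:pos}

Throughout this subsection, $B=(S,N,E)$ is a bipartite graph with $N\ne\emptyset$, and $u$ is any number with $u\ge\uc(B)$.

\begin{lemma}\label{lem:profile}
The function $F(p)=\frac1u\sum_{y\in N}\deg(y)(1-p)^{\deg(y)-1}$ is a profile with value $|N|/u$ and cost $|E|/u$. Hence $|N|\le u\,\Phi(|E|/u)$ and $|N|\le u\,\Lambda(|E|/|N|)$.
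\end{lemma}
\begin{proof}
Put each left vertex in $T$ independently with probability $p$. Then $upF(p)=\Ex|\Gamma^1(T)|\le u$. The value and cost are immediate, and the two bounds follow from the definition of $\Phi$ and from (\ref{eq:Lambda2}).
\end{proof}

\begin{lemma}\label{lem:peel}
Suppose that all left degrees are at most $\Delta$. For each integer $0\le j\le|S|$ there is a set $T\subseteq S$ of size $j$ with
$$|N|\le|\Gamma(T)|+\sum_{i=j+1}^{|S|}\min\{\Delta,\lfloor u/i\rfloor\}.$$
In particular, $|N|\le uH_\Delta$.
\end{lemma}
\begin{proof}
Start with $T=S$ and delete vertices one at a time. When $|T|=i$, each of the at most $u$ vertices of $\Gamma^1(T)$ has one neighbor in $T$. So some $v\in T$ has at most $\min\{\Delta,\lfloor u/i\rfloor\}$ neighbors in $\Gamma^1(T)$. Deleting $v$ removes exactly these vertices from $\Gamma(T)$, which proves the first assertion. For $j=0$, the sum is at most the number of pairs $(i,k)$ of positive integers with $k\le\Delta$ and $ik\le u$. This number is at most $\sum_{k\le\Delta}u/k$.
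\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
In $G_S$ we have $|E|\le\Delta|S|\le(\Delta/\beta)|N|$. By Lemmas \ref{lem:profile} and \ref{lem:peel}, $\beta|S|\le|N|\le\uc(G_S)\,L(\Delta,\beta)$.
\end{proof}

The upper bounds in Theorem \ref{thm:special} come from the following inequality.

\begin{lemma}\label{lem:quad}
For $0<p\le1$, put $\psi_p(d)=1+pd-\frac32p^2d(d-1)$. Then
$$\sum_{y\in N}\psi_p(\deg(y))\le u\,(2+\ln(1/p)).$$
In particular, if all right degrees are at most $k$, then $|N|\le u\,(2+\ln(3k/2))$.
\end{lemma}
\begin{proof}
Sample $T$ as in Lemma \ref{lem:profile}, and let $X_y$ count the neighbors of $y$ in $T$. Every integer $X\ge0$ satisfies $1+X-3\binom X2\le\mathbf 1[X=0]+2\cdot\mathbf 1[X=1]$. Taking expectations gives $\psi_p(\deg(y))\le\Prob(X_y=0)+2\Prob(X_y=1)$. Now $\sum_y\Prob(X_y=1)\le u$, and for the profile of Lemma \ref{lem:profile},
$$\sum_y\Prob(X_y=0)=\sum_y(1-p)^{\deg(y)}=u\int_p^1F(z)\,dz\le u\ln(1/p).$$
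For the last assertion take $p=2/(3k)$, so that $\psi_p(d)\ge1$ for $1\le d\le k$.
\end{proof}

\begin{lemma}\label{lem:hall}
If $B$ is $\beta$-expanding and all right degrees are at most $\Delta$, then $\beta|S|\le u\,(\ln(1+\Delta\beta)+5/2)$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, there are nonnegative edge weights $\phi(v,y)$ whose sum is $\beta$ at each $v\in S$ and at most $1$ at each $y\in N$. Let each $y\in N$ independently pick at most one neighbor, picking $v$ with probability $\phi(v,y)$. Call $y$ \emph{active} if it picks a neighbor. The expected number of active vertices is $\beta|S|$.

Form a bipartite graph $B'$ whose right vertices are the active ones, and whose left side has one copy of $v$ for each time that $v$ was picked. By Observation \ref{obs}, $\uc(B')\le u$. An active $y$ has degree $1+Z_y$ in $B'$, where $Z_y$ counts the vertices $y'\ne y$ that picked a neighbor of $y$. The variable $Z_y$ is independent of the choice made by $y$. It is a sum of independent indicators, with mean $\lambda\le\Delta\beta$. Thus $\Ex[Z_y(1+Z_y)]\le\lambda^2+2\lambda\le(1+\lambda)^2$. For $p=2/(3(1+\Delta\beta))$ we obtain
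$$\Ex\,\psi_p(1+Z_y)\ge1+p(1+\lambda)-\tfrac32p^2(1+\lambda)^2\ge1.$$
Apply Lemma \ref{lem:quad} to $B'$ (it is trivial if $B'$ is empty) and take expectations. This gives $\beta|S|\le u(2+\ln(1/p))$, and $2+\ln(3/2)<5/2$.
\end{proof}

\begin{lemma}\label{lem:arb}
If $B$ has arboricity at most $\eta$, then $|N|\le u\,(\ln\eta+4.1)$.
\end{lemma}
\begin{proof}
As in \cite{DFHS,APPS}, we first pass to a small cover. Let $S_0\subseteq S$ be minimal with $\Gamma(S_0)=N$. Every vertex of $S_0$ has a neighbor in $\Gamma^1(S_0)$, so $|S_0|\le u$. Let $N_1$ consist of the right vertices with more than $2\eta$ neighbors in $S_0$. Counting edges gives $2\eta|N_1|\le\eta(|S_0|+|N_1|)$, so $|N_1|\le u$. Lemma \ref{lem:quad}, applied to the graph induced by $S_0$ and $N\setminus N_1$, gives $|N\setminus N_1|\le u(2+\ln(3\eta))$. Finally, $3+\ln3<4.1$.
\end{proof}

\subsubsection{Relation to the Spokesman Election problem}\label{sec:spokes}
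Spokesman election asks for a set $T$ attaining $\uc(B)$. Let $\Delta_S$ and $\Delta_N$ be the maximum left and right degrees, and let $\delta_N=|E|/|N|$. The ratio $|N|/\uc(B)$ was known to be at most $1+\ln|S|$ (see \cite{CW,CGUW}), at most $O(\log2\delta_N)$ \cite{APPS}, and at most $(2+o(1))\ln\Delta_S$ and $(2+o(1))\ln\Delta_N$ \cite{CGUW}. The lemmas above give
$$\frac{|N|}{\uc(B)}\le\min\{\Lambda(\delta_N),\ H_{\Delta_S},\ \ln\Delta_N+5/2\}.$$
Each of these three bounds is optimal up to an additive constant. For the last two this follows from Lemma \ref{lem:core} below. For the first it follows from Lemma \ref{lem:large}, by letting $\Delta\to\infty$ with $\Delta/\beta$ fixed. Thus the term $\ln\ln\delta_N$ in $\Lambda(\delta_N)$ is the true price of knowing only the average degree.

\subsection{Negative Results: Worst-Case Expanders}\label{sec:neg}

We first show how to turn a damped profile into a graph. We then follow the three stages of \cite{APPS}: we build a core graph, adjust its expansion, and attach it to a large expander. Each stage must now preserve the loss up to an additive constant or better.

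\subsubsection{Sampling a Graph from a Profile}\label{sec:sample}

Fix a profile $F$ with coefficients $a_d$, a real $u>0$, an integer $t\ge1$, and a probability distribution $\pi$ on the \emph{letters} $0,1,\dots,t$. A \emph{word} is a nonempty finite sequence of letters. Give the word $(v_1,\dots,v_d)$ the mass
$$\mu(v_1,\dots,v_d)=u\,\frac{a_d}d\,\pi_{v_1}\cdots\pi_{v_d}.$$
For any set $A$ of letters,
\begin{equation}\label{eq:avoid}
\mu(\text{words avoiding }A)=u\sum_d\frac{a_d}d(1-\pi(A))^d=u\int_{\pi(A)}^1F(p)\,dp.
\end{equation}
Since $F$ is nonincreasing, it follows that for $v\notin A$,
\begin{equation}\label{eq:contain}
\mu(\text{words avoiding }A\text{ and containing }v)\le u\,\pi_vF(\pi(A)).
\end{equation}
A word is \emph{proper} if it avoids the letter $0$. Only proper words will be used, which compensates for the fact that a word may repeat a letter. Fix a rule that names one letter of each proper word as its \emph{owner}, and let $n_v$ be the mass of the proper words owned by $v$.

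The \emph{sampled graph} has left side $\{1,\dots,t\}$. For each $v$ it has $\lfloor n_v\rfloor$ right vertices \emph{owned by $v$}. Each of them independently draws a proper word owned by $v$, with probability proportional to $\mu$, and is joined to the letters of that word. In particular, it is joined to $v$. Since $\lfloor n_v\rfloor\le n_v$, the expected number of right vertices whose words lie in a given set of proper words is at most the mass of that set.

\begin{lemma}\label{lem:sample}
Suppose that $F$ is $\eps$-damped, that $\eps^2u\ge20t$, and that $v/(2t^2)\le\pi_v\le\pi_0$ for $1\le v\le t$. Then with probability at least $0.9$, the sampled graph has unique coverage at most $u$.
\end{lemma}
\begin{proof}
Fix a nonempty $T\subseteq\{1,\dots,t\}$. Put $p=\pi(T)$ and $j=\sum_{v\in T}v$, so that $p\ge j/(2t^2)$. A right vertex lies in $\Gamma^1(T)$ exactly when its word contains some $v\in T$ and avoids $\{0\}\cup(T\setminus\{v\})$. By (\ref{eq:contain}) and $\pi_v\le\pi_0$,
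$$\Ex|\Gamma^1(T)|\le u\sum_{v\in T}\pi_vF(\pi_0+p-\pi_v)\le upF(p)\le u(1-\eps p^{1/4}).$$
The right vertices are independent, so (\ref{eq:chernoff}) gives
$$\Prob\big(|\Gamma^1(T)|\ge u\big)\le\exp\big(-\eps^2u\sqrt p/2\big)\le e^{-7\sqrt j}.$$
For any $\theta>0$, the number of sets of positive integers with sum $j$ is at most $e^{\theta j}\prod_{v\ge1}(1+e^{-\theta v})\le e^{\theta j+1/\theta}$. With $\theta=1/\sqrt j$ this is $e^{2\sqrt j}$. Hence the total failure probability is at most
$$\sum_{j\ge1}e^{-5\sqrt j}\le\int_0^\infty e^{-5\sqrt z}\,dz=\frac2{25}.\qedhere$$
\end{proof}

\subsubsection{The Core Graph}

\begin{lemma}\label{lem:core}
There is a constant $u_0\ge e^{22}$ such that for each integer $u\ge u_0$ and each $\beta\in[1,2]$, there is a bipartite graph $B=(S,N,E)$ with the following properties.
\begin{enumerate}
\item $B$ is $\beta$-expanding.
\item $\beta|S|\ge u(\ln u-11)$.
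\item $\uc(B)\le u$. (Hence all left degrees are at most $u$.)
\item All right degrees are at most $8u$.
\item $|E|\le4u^2$. (Hence the average left degree is at most $16u/\ln u$.)
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\lfloor u/20\rfloor$ and $W=t(t+3)/2$, so that $t^2/2\le W\le2t^2$. Put $\pi_0=t/W$, and $\pi_v=v/W$ for $1\le v\le t$.

The profile $\sum_{d\le t}(1-p)^{d-1}$ has cost $t$ and value $H_t$. Apply Lemma \ref{lem:damp} with $\eps=1$, and then discard all terms with $d>t$. The discarded terms have value at most $\sum_da_d/t=1$. We obtain a $1$-damped profile $F$, supported on $d\le t$, with $\cost(F)\le t$ and $H_t-5\le\val(F)\le H_t$.

Let the owner of a proper word be its \emph{smallest} letter. By (\ref{eq:avoid}) and $t\pi_0\le2$,
$$\sum_{v=1}^tn_v\ge u(H_t-5-t\pi_0)\ge u(H_t-7)\ge u(\ln u-10).$$
By (\ref{eq:contain}) with $A=\{0,\dots,v-1\}$, and since $F(p)\le1/p$,
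\begin{equation}\label{eq:nv}
n_v\le\frac{uv}{t+v(v-1)/2}\le\frac{2uv}{t+v^2}\le\min\Big\{\frac{2u}v,\ \frac u{\sqrt t}\Big\}.
\end{equation}
Obtain $B$ from the sampled graph by replacing each left vertex $v$ with $m_v=\lfloor\lfloor n_v\rfloor/\beta\rfloor$ copies. (If $m_v=0$, then $v$ is deleted.) The bounds in (\ref{eq:nv}) hold for $m_v$ as well.

The first two properties always hold. Every copy of $v$ is adjacent to all $\lfloor n_v\rfloor\ge\beta m_v$ vertices owned by $v$, and different letters own disjoint sets. This gives (1). Also $\beta m_v\ge n_v-3$ and $3t\le u$, which gives (2).

By Lemma \ref{lem:sample} and Observation \ref{obs}, property (3) fails with probability at most $0.1$.

A right vertex with word $(v_1,\dots,v_d)$ has degree at most $\sum_im_{v_i}$. Put $m_0=0$. For $d\le t$ letters drawn independently from $\pi$, this sum has mean at most
$$t\sum_{v=1}^t\frac vW\cdot\frac{2u}v\le4u,$$
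and each term is at most $u/\sqrt t$. After rescaling, (\ref{eq:chernoff}) with $m=4\sqrt t$ and $z=8\sqrt t$ shows that the sum exceeds $8u$ with probability at most $e^{-\sqrt t}$. So the words whose sum exceeds $8u$ have mass at most $uH_te^{-\sqrt t}$. This bounds the probability that (4) fails, and it is below $0.1$ if $u_0$ is large.

Finally, by (\ref{eq:contain}) with $A=\{0\}$, a copy of $v$ has expected degree at most $u\pi_v/\pi_0=uv/t$. Hence $\Ex|E|\le\sum_v(2u/v)(uv/t)=2u^2$, and (5) fails with probability at most $1/2$. The three failure probabilities sum to less than $1$. The bound on the average degree holds because (2) gives $|S|\ge(u\ln u)/4$.
\end{proof}

\subsubsection{The Core Graph with Arbitrary Expansion}

A \emph{$\beta$-gadget} is a graph $J$ whose vertices are partitioned into $S^*$ and an independent set $N^*=\Gamma^-(S^*)$, such that $|\Gamma^-(X)|\ge\beta|X|$ for all $X\subseteq S^*$. Its loss is $\beta|S^*|/\uc(J_{S^*})$. Every $\beta$-expanding bipartite graph is a $\beta$-gadget, but a gadget may also have edges inside $S^*$.

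\begin{lemma}\label{lem:general}
For each integer $u\ge u_0$, the following exist with loss at least $\ln u-11$.
\begin{enumerate}
\item For $\beta\ge1$, a $\beta$-expanding bipartite graph with left degrees at most $u+16\beta u/\ln u$ and right degrees at most $8u$.
\item For $\beta\le1$, a $\beta$-expanding bipartite graph with maximum degree at most $16u/\beta$.
\item For $\beta\le1$, a $\beta$-gadget with maximum degree at most $8u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $k=\lfloor\beta\rfloor$, and take $k$ copies of the core graph with expansion $\beta/k\in[1,2]$. Keep their right sides disjoint, and identify their left sides by bijections. For any bijections, the result is $\beta$-expanding and has unique coverage at most $ku$. So its loss is at least $(\beta/k)|S|/u\ge\ln u-11$. The right degrees do not change.

To balance the left degrees, add the copies one at a time. Match the current left vertices in increasing order of degree with those of the new copy in decreasing order. By induction, any two left degrees differ by at most $u$, because the new difference is a difference of two numbers in $[0,u]$. The final average is at most $16ku/\ln u$, and the degree bound follows.

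(2) Let $m=\lceil1/\beta\rceil\le2/\beta$. Take the core graph with expansion $m\beta\in[1,2]$, and replace each left vertex with $m$ copies. The result is $\beta$-expanding, its right degrees are at most $8um$, and its loss is at least $m\beta|S|/u\ge\ln u-11$.

(3) Take the same core graph as in (2). This time, extend each left vertex $v$ to a path on $m$ vertices with endpoint $v$, using $m-1$ new vertices. Let $S^*$ be the union of these paths and let $N^*=N$. The new vertices have no neighbors in $N^*$, so the unique coverage is unchanged, and the loss is again at least $m\beta|S|/u$.

To check expansion, let $X\subseteq S^*$. A path that meets $X$ without being contained in it has at most $m-1<1/\beta$ vertices in $X$, and it contains a vertex of $\Gamma^-(X)$. If $k$ paths are contained in $X$, then they contribute $mk$ vertices to $X$ and have at least $m\beta k$ neighbors in $N^*$. Adding these contributions gives $|\Gamma^-(X)|\ge\beta|X|$.
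\end{proof}

When $\beta$ is much larger than $\ln\Delta$, we can afford to damp an almost optimal profile only slightly. By Lemma \ref{lem:Lambda}(2), we may fix a constant $c\ge2$ with $c^2\ln\Delta\ge20\Lambda(\Delta)$ for all $\Delta\ge3$.

\begin{lemma}\label{lem:large}
Let $\Delta\ge3$, $\eps=c\sqrt{(\ln\Delta)/\beta}$ and $x'=(1-10\eps)\Delta/\beta$. If $\eps\le1/100$ and $x'\ge1$, then there is a $\beta$-expanding bipartite graph with left degrees at most $\Delta$, right degrees at most $\eps\Delta$, and loss at least $\Lambda(x')-7\eps$.
\end{lemma}
\begin{proof}
By (\ref{eq:Lambda2}), there is a profile with value $\lambda_0\ge\max\{1,\Lambda(x')-\eps\}$ and cost at most $y=x'\lambda_0$. (If $\Lambda(x')=1$, use the constant profile $1$.) The hypotheses imply $\beta\ge1$, so $\lambda_0\le\Lambda(\Delta)$ and
\begin{equation}\label{eq:epsbeta}
\eps^2\beta=c^2\ln\Delta\ge20\lambda_0\ge20.
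\end{equation}
Let $F$ be the $\eps$-damped profile given by Lemma \ref{lem:damp}. Put $t=\lceil y/\eps\rceil$. By (\ref{eq:epsbeta}), $t\le2\lambda_0\Delta/(\eps\beta)\le\eps\Delta$. Let $\pi$ be uniform on $\{0,\dots,t\}$, and put
$$\lambda=\int_{\pi_0}^1F(p)\,dp,\qquad b=\lceil\beta\rceil,\qquad u=bt/\lambda.$$
Since $y\pi_0\le\eps$, we have $\lambda_0-5\eps\le\lambda\le\lambda_0$.

Sample a graph, letting the owner of a proper word be its \emph{first} letter. By (\ref{eq:avoid}) and symmetry, $n_v=u\lambda/t=b$ for every $v$. So the graph is $\beta$-expanding, and its right degrees are at most $t\le\eps\Delta$. By (\ref{eq:epsbeta}) we have $\eps^2u\ge20t$, so with probability at least $0.9$ its unique coverage is at most $u$.

By (\ref{eq:contain}), and since $b\le(1+\eps)\beta$, each left vertex has expected degree at most
$$\frac{uy}t=\frac{bx'\lambda_0}\lambda\le\frac{(1+\eps)(1-10\eps)}{1-5\eps}\,\Delta\le(1-\eps)\Delta.$$
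By (\ref{eq:chernoff}), some left degree exceeds $\Delta$ with probability at most $te^{-\eps^2\Delta/2}\le\Delta^{1-c^2/2}\le1/3$. Hence some outcome has all left degrees at most $\Delta$ and unique coverage at most $u$. Its loss is at least
$$\beta t/u=\lambda\beta/b\ge\lambda-\lambda/\beta\ge\lambda-\eps\ge\Lambda(x')-7\eps.\qedhere$$
\end{proof}

\subsubsection{Worst-Case Expanders}

The attachment step of \cite{APPS} changes the parameters by factors $1\pm\eps$, and it weakens the bound on the loss by a factor polynomial in $1/\eps$. We avoid both effects by attaching the gadget at well-separated vertices of a slightly better expander.

\begin{lemma}\label{lem:plant}
Suppose that a $\beta$-gadget $J$ with loss $r$ has degrees at most $\Delta$ on $S^*$ and at most $\Delta-\lceil\beta\rceil-4$ on $N^*$. Then $\rho(\Delta,\beta)\ge r$.
\end{lemma}
\begin{proof}
Let $d=\lceil\beta\rceil+4$. By Fact \ref{fact:host}, for some $\alpha>0$ there are $d$-regular $(\alpha,\beta+1)$-expanders $G=(V,E)$ with $n=|V|$ arbitrarily large. Once $n\ge(1+d^2)|N^*|$, we can greedily choose $|N^*|$ vertices of $G$ at pairwise distance at least $3$. Identify them with $N^*$, and add the vertices of $S^*$ and the edges of $J$. The resulting graph $\tilde G$ has maximum degree at most $\Delta$. Also $\tilde G_{S^*}=J_{S^*}$, so $S^*$ has loss $r$ in $\tilde G$.

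Let $X$ be a set of at most $\alpha n$ vertices of $\tilde G$, and write $X_1=X\cap S^*$ and $X_2=X\cap V$. Put $Y=N^*\cap(X_2\cup\Gamma_G(X_2))$. The closed neighborhood of a vertex of $G$ contains at most one vertex of $N^*$, so $|Y|\le|X_2|$. The sets $\Gamma^-_G(X_2)$ and $\Gamma^-_J(X_1)\setminus Y$ are disjoint subsets of $\Gamma^-_{\tilde G}(X)$. Therefore
$$|\Gamma^-_{\tilde G}(X)|\ge(\beta+1)|X_2|+\beta|X_1|-|X_2|=\beta|X|.$$
For large $n$, it follows that $\tilde G$ is an $(\alpha/2,\beta)$-expander, and $|S^*|\le\alpha n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Write $\rho=\rho(\Delta,\beta)$, $L=L(\Delta,\beta)$ and $x=\Delta/\beta$. Theorem \ref{thm:pos} gives $\rho\le L$. A single vertex in a $\Delta$-regular graph from Fact \ref{fact:host} shows that $\rho\ge1/x$.

We first prove that $\rho\ge L-O(1)$. Let $Q=\min\{\Delta,x\ln2x\}$. By Lemma \ref{lem:Lambda}(2), $L=\ln Q+O(1)$. So we may assume that $Q$, and with it both $\Delta$ and $x$, exceeds a large absolute constant. Put $u=\lfloor Q/100\rfloor\ge u_0$. Then
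$$8u\le\Delta/2\le\Delta-\lceil\beta\rceil-4.$$
Since $z/\ln z$ increases for $z\ge e$, and $u\le(x\ln2x)/100$ with $x$ large, we also have $u/\ln u\le x/50$. Thus $u+16\beta u/\ln u\le\Delta$. So Lemma \ref{lem:plant} applies to the gadget of Lemma \ref{lem:general}(1) if $\beta\ge1$, and to that of Lemma \ref{lem:general}(3) if $\beta<1$. It gives $\rho\ge\ln u-11=L-O(1)$.

Next we prove that $\rho\ge\Lambda(x)-O(\eps)$ when $\eps=c\sqrt{(\ln\Delta)/\beta}\le1/100$. If $(1-10\eps)x<1$, then $\rho\ge1/x>1-10\eps$, while $\Lambda(x)\le\Lambda(1)+O(\eps)=1+O(\eps)$ by Lemma \ref{lem:Lambda}(3,4). Otherwise take the graph of Lemma \ref{lem:large}. Here $\beta\le(1-10\eps)\Delta$, and $\eps\Delta\ge20$ by (\ref{eq:epsbeta}). Hence $\eps\Delta\le\Delta-\lceil\beta\rceil-4$. Lemmas \ref{lem:plant} and \ref{lem:Lambda}(4) now give
$$\rho\ge\Lambda((1-10\eps)x)-7\eps\ge\Lambda(x)-O(\eps).$$

These two estimates prove the lower bound, and with it $\rho=\ln Q+O(1)$. For the multiplicative form, note that $L=\Omega(\ln\Delta)$ if $\beta\le\sqrt\Delta$. For larger $\beta$ we have $L\ge1$ and $\sqrt{(\ln\Delta)/\beta}=O(1/\ln\Delta)$.
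\end{proof}

\noindent{\bf Remarks.}
(1) Any large $(\alpha,\beta+1)$-expander can serve as the host in Lemma \ref{lem:plant}, as long as its degree leaves room for the gadget. For $\beta\le1$ one family of $5$-regular hosts suffices, so the counterexamples to (\ref{eq:old}) have an absolute constant $\alpha$.

(2) To make an example regular, take $2\Delta$ disjoint copies of $\tilde G$, and join the copies of each vertex $v$ by a $(\Delta-\deg(v))$-regular graph. Adding edges preserves expansion, so the result is a $\Delta$-regular $(\alpha/(4\Delta),\beta)$-expander. No new edge leaves the union of the copies of $S^*$, so this union has the same loss as $S^*$.

\begin{proof}[Proof of Theorem \ref{thm:special}]
The upper bounds are Lemmas \ref{lem:hall} and \ref{lem:arb}, applied to $G_S$. For the lower bound in (1), we may assume that $u=\lfloor\Delta\beta/16\rfloor\ge u_0$, since otherwise a perfect matching will do. Now take disjoint copies of the graph in Lemma \ref{lem:general}(2). For the lower bound in (2), we may assume that $\eta\ge4$, and apply Theorem \ref{thm:neg} with $\Delta=\eta$ and $\beta=1$.
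\end{proof}

\subsection{When the Additive Error Vanishes}

For $\beta=O(\ln\Delta)$, a worst-case set has only a bounded number of unique neighbors per vertex. The rounding in Lemma \ref{lem:peel} then saves a constant.

\begin{lemma}\label{lem:floor}
Let $B=(S,N,E)$ have left degrees at most $\Delta$, and let $u=\uc(B)>0$. For every integer $K\ge1$,
$$\frac{|N|}u\le\Phi(\Delta/K)+\int_{1/K}^{\max\{1/K,\,|S|/u\}}\lfloor1/z\rfloor\,dz.$$
\end{lemma}
\begin{proof}
Replacing $B$ with $K$ disjoint copies changes neither side, so we may assume that $j=u/K$ is an integer. By Lemma \ref{lem:profile}, every $T\subseteq S$ with $|T|\le j$ satisfies $|\Gamma(T)|\le u\Phi(\Delta/K)$. If $|S|\le j$, we are done. Otherwise apply Lemma \ref{lem:peel} with this $j$, and use $\lfloor u/i\rfloor\le u\int_{(i-1)/u}^{i/u}\lfloor1/z\rfloor\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
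If $\beta/\ln\Delta\to\infty$, apply Theorem \ref{thm:neg}. Otherwise, pass to a subsequence along which $\beta\le(M/2)\ln\Delta$ for a fixed positive integer $M$. Consider any set $S$ of at most $\alpha n$ vertices in any $(\alpha,\beta)$-expander $G$ with maximum degree at most $\Delta$. Put $u=\uc(G_S)$, and let $r=\beta|S|/u\le|N|/u$ be its loss. We show that $r$ is below each of $H_\Delta$ and $\Lambda(x)$, where $x=\Delta/\beta$, by a positive constant. The $o(1)$ terms below do not depend on $G$ or $S$.

Lemma \ref{lem:floor} with $K=2$, together with $\kappa\le e-2$, gives
$$r\le\ln(\Delta/2)+\kappa+\tfrac12+o(1)\le\ln\Delta+0.526+o(1)\le H_\Delta-0.05+o(1).$$
Next, $\Lambda(x)\ge(1-o(1))\ln\Delta$. If $|S|/u<1/M$, then $r<\frac12\ln\Delta\le\Lambda(x)-1$ for large $\Delta$. Otherwise use $K=M+1$. The integral in Lemma \ref{lem:floor} is then at most $1/(M+1)+\ln(M|S|/u)$. With $\theta=\ln(1+1/M)-1/(M+1)>0$, we get
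$$r\le\ln(\Delta|S|/u)+\kappa-\theta+o(1).$$
By Theorem \ref{thm:pos}, $\Delta|S|/u=xr\le x\Lambda(x)$. By Lemma \ref{lem:Lambda}(1,2), $\ln(x\Lambda(x))+\kappa=\Lambda(x)+o(1)$. Hence $r\le\Lambda(x)-\theta+o(1)$.
\end{proof}

\section{A tight bound for partitions in hypergraphs}\label{sec:BL}

Let $h(n)$ be the largest number of vertices in a hypergraph without isolated vertices in which no subfamily of edges covers more than $n$ vertices exactly once. Brian and Larson \cite{BL}, who denote this function by $H(n)$, proved that $\frac12n\log_2n-O(n)\le h(n)\le nH_n$. The recursive construction in \cite{FM} gives $h(n)=(1+o(1))n\ln n$. Our core graph reduces the error to a linear term.

\begin{corollary}
For all $n\ge u_0$ we have $h(n)\ge n\ln n-11n$. Hence $h(n)=n\ln n+O(n)$.
\end{corollary}
\begin{proof}
Take the graph of Lemma \ref{lem:core} with $u=n$ and $\beta=1$. The neighborhoods of its left vertices form a hypergraph on $N$ without isolated vertices. No subfamily covers more than $n$ vertices exactly once, and $|N|\ge|S|\ge n(\ln n-11)$.
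\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:Lambda}}\label{app}

\inline Part (1): Monotonicity is clear, and the constant profile $1$ gives $\Lambda\ge1$. A profile of cost at most $y$ satisfies $F(p)\le\min\{y,1/p\}$, so $\Phi(y)\le1+\ln y$ for $y\ge1$. Thus any value $\lambda\ge1$ occurring in (\ref{eq:Lambda2}) satisfies $\lambda\le1+\ln(x\lambda)$, and $\Lambda(x)$ is finite.

Each profile in (\ref{eq:Lambda2}) has cost at most $x\Lambda(x)$, so $\Lambda(x)\le\Phi(x\Lambda(x))$. If this were strict, some profile would have cost at most $x\Lambda(x)$ and value above $\Lambda(x)$. It would be admissible in (\ref{eq:Lambda2}), a contradiction.

\inline Part (2): The profile $\sum_{d\le k}(1-p)^{d-1}$ shows that $\Phi(k)\ge H_k$. Hence $\liminf(\Phi(y)-\ln y)\ge\gamma$.

For the upper bound, let $F$ have cost at most $y$, where $y>e$. Put $p_0=e/y$ and $\sigma=-\ln(1-p_0)$. By H\"older's inequality, for $0\le\theta\le1$,
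$$F(1-e^{-\theta\sigma})\le F(0)^{1-\theta}F(p_0)^\theta\le ye^{-\theta}.$$
Substituting $p=1-e^{-\theta\sigma}$, for which $dp\le\sigma\,d\theta$, gives $\int_0^{p_0}F\le\sigma y(1-1/e)=e-1+o(1)$. Also $\int_{p_0}^1F\le\ln y-1$. Hence $\limsup(\Phi(y)-\ln y)\le e-2$.

To see that the limit exists, write a profile of cost at most $y$ as $F(p)=A(q)$, where $q=1-p$. For positive integers $k$ and $m$, put
$$\tilde A(q)=\frac{1-q^{km}}{1-q}+q^{km}\,\frac{1-q^m}{1-q}\,A(q^m).$$
Its coefficients are nonnegative, and $(1-q)\tilde A(q)\le1$ because $(1-q^m)A(q^m)\le1$. So it defines a profile of cost at most $m(k+y)$. Each $a_d$ appears as the coefficient of $m$ powers of $q$, all with exponent less than $m(k+d)$. The new value is therefore at least
$$H_{km}+\sum_d\frac{a_d}{k+d}=H_{km}+\val(F)-\int_0^1(1-q^k)A(q)\,dq\ge H_{km}+\val(F)-H_k.$$
Thus $\Phi(m(k+y))\ge\Phi(y)+H_{km}-H_k$. Letting $m\to\infty$ and using that $\Phi$ is nondecreasing, we get
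$$\liminf_{z\to\infty}(\Phi(z)-\ln z)\ge\Phi(y)-\ln(k+y)-(H_k-\ln k-\gamma).$$
Take $k=\lceil\sqrt y\rceil$ and let $y\to\infty$. This shows that the lower limit is at least the upper limit, so $\Phi(y)-\ln y$ tends to some $\kappa\in[\gamma,e-2]$.

By Part (1), $\Lambda(x)=\ln x+\ln\Lambda(x)+\kappa+o(1)$. This forces $\Lambda(x)\sim\ln x$, and substituting back gives the stated expansion.

\inline Part (3): Let $1\le x\le8/5$. If $D\in\{1,2\}$ has mean $x$, then the expectation in (\ref{eq:Lambda}) is $g(p)=xp-2(x-1)p^2$. The maximum of $g$ on $[0,1]$ is the claimed value of $1/\Lambda(x)$. It is attained at $p=1$ if $x\le4/3$, and at $p=x/(4(x-1))$ otherwise. In both cases $q=1-p\le1/3$. For such $q$ and every integer $d\ge1$,
$$dq^{d-1}\ge1-(d-1)(1-2q).$$
Indeed, this is an equality for $d\le2$, it reads $(1-q)(1-3q)\ge0$ for $d=3$, and its right side is nonpositive for $d\ge4$. So at this $p$, every $D$ with mean at most $x$ satisfies $\Ex[Dpq^{D-1}]\ge p(1-(x-1)(1-2q))=g(p)$.

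\inline Part (4): Mixing two distributions in (\ref{eq:Lambda}) shows that $f=1/\Lambda$ is convex. Put $x'=(1-\delta)x$, so that
$$\Lambda(x)-\Lambda(x')=\Lambda(x)\Lambda(x')\,(f(x')-f(x)).$$
By Part (3) and convexity, all slopes of $f$ are at least $-1$. For $x\le2$, the right side is therefore at most $2\delta\Lambda(2)^2$. For $x>2$, we have $x'=2\delta\cdot(x/2)+(1-2\delta)x$, so convexity gives $f(x')-f(x)\le2\delta(f(x/2)-f(x))$. Hence
$$\Lambda(x)-\Lambda(x')\le2\delta\,\frac{\Lambda(x)}{\Lambda(x/2)}\,\big(\Lambda(x)-\Lambda(x/2)\big),$$
which is $O(\delta)$ by Part (2). \qed

\end{document}
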